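\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HT}{H_{T}}
\newcommand{\BB}{\mathcal B}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the quotient criterion]{A short proof of the quotient criterion\\ for syzygies in equivariant cohomology}
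\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franz's quotient criterion determines the syzygy order of the equivariant cohomology of a locally standard torus action from the faces of the orbit space. We give a short proof, valid over any field and without assuming compactness or orientability. The complexes in the criterion turn out to be dual to the multigraded pieces of a single \v Cech complex, formed with the classes of the characteristic submanifolds. The Atiyah--Bredon sequence, equivariant homology, Poincar\'e duality and the localization theorem are not needed.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated module \(M\) over a polynomial ring \(R=\F[t_1,\dots,t_r]\), where \(\F\) is a field, is a \emph{\(j\)-th syzygy} if it begins an exact sequence
\begin{equation}
  0\to M\to F_1\to\dots\to F_j
\end{equation}
whose other terms are free of finite rank. For \(j=1\) this means torsion-free, and for \(j\ge r\) it means free. Allday, Franz and Puppe~\cite{AFP1} showed that for \(M=\HT^*(X)\), the equivariant cohomology of a space with an action of \(T\cong(S^1)^r\), this notion measures how much of the Atiyah--Bredon sequence is exact. Here \(R=H^*(BT)\).

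Franz~\cite{Franz} found a way to read off the syzygy order from the orbit space. Let \(X\) be a smooth \(T\)-manifold of dimension \(n\ge2r\) that is \emph{locally standard}. This means that \(X\) is covered by invariant open sets, each equivariantly diffeomorphic to an invariant open subset of \(\CC^r\times\RR^{n-2r}\) for some isomorphism \(T\cong(S^1)^r\), where \((S^1)^r\) acts by coordinatewise multiplication on \(\CC^r\). Then \(X/T\) is a manifold with corners. Its faces are taken to be closed and connected, and the \emph{rank} of a face is \(r\) minus its codimension. To a face \(P\) one attaches the complex
\begin{equation}
  \label{eq:B}
  \BB^i(P)=\bigoplus_{\substack{O\le P\\ \rank O=i}}H_*(O),
\end{equation}
the sum being over faces \(O\) of \(P\). The differential is the alternating sum of the maps induced by inclusions, see~\eqref{eq:d}.

\begin{theorem}[Franz {\cite[Thm.~1.3]{Franz}}, for \(\F=\RR\)]
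  \label{thm:main}
  Suppose that \(T\) acts locally standardly on \(X\) and that \(H^*(X)\) is finite-dimensional. For each \(j\ge0\) the following are equivalent:
  \begin{enumerate}
  \item The \(R\)-module \(\HT^*(X)\) is a \(j\)-th syzygy.
  \item \(H^i(\BB^*(P))=0\) whenever \(P\) is a face of \(X/T\) and \(i>\max(\rank P-j,0)\).
  \end{enumerate}
\end{theorem}

The only earlier proof known to us is the one in~\cite{Franz}, which Chaves~\cite{Chaves} has adapted to \(2\)-tori. It rests on the theory developed in \cite{AFP1} and~\cite{AFP2}: equivariant homology with closed supports and twisted coefficients, equivariant Poincar\'e duality, and the theorem that the Atiyah--Bredon complex computes certain \(\Ext\) modules. In addition it uses the localization theorem to pass to fixed point sets of subtori, and Poincar\'e--Lefschetz duality on all faces.

The proof given here uses none of this. Its topological tools are the Gysin sequence and the Leray--Hirsch theorem, and the rest is textbook commutative algebra. The point is that the syzygy order of a graded module depends only on the Hilbert functions of its local cohomology. To find them we may replace \(t_1,\dots,t_r\) by any classes that generate an ideal with the same radical. We take the classes of the preimages of the facets of \(X/T\). Their \v Cech complex is multigraded, and after discarding exact summands it is a direct sum of duals of the complexes \(\BB^*(P)\). This is the method behind Hochster's formula for Stanley--Reisner rings, applied to Yu's topological face ring~\cite{Yu}.

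Section~\ref{sec:prelim} lists the standard facts we use. We compute \(\HT^*(X)\) in Section~\ref{sec:faces} and prove Theorem~\ref{thm:main} in Section~\ref{sec:cech}. Section~\ref{sec:previous} names the sources of the individual ideas, and Section~\ref{sec:example} contains an example.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Standing assumptions}

We use singular (co)homology with coefficients in an arbitrary field \(\F\). Manifolds are Hausdorff and second countable, and \(X\) is as in Theorem~\ref{thm:main}. The generators \(t_1,\dots,t_r\) of \(R=H^*(BT)\) have degree~\(2\). The Serre spectral sequence of the Borel construction starts with \(R\otimes H^*(X)\), so \(\HT^*(X)\) is finitely generated over \(R\).

We write \([m]=\{1,\dots,m\}\). For \(J\subset[m]\) let \(e_J\in\NN^m\) be the indicator vector of \(J\), and put \(\varepsilon(k,J)=(-1)^{\#\{l\in J\,:\,l<k\}}\). We abbreviate \(\{k\}\) to \(k\).

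\subsection{Dimension and syzygies}

Let \(M\) be a finitely generated graded \(R\)-module with Hilbert series \(\Hilb(M)=\sum_d(\dim_\F M^d)\,s^d\). If \(M\ne0\), its Krull dimension \(\dim M\) is the order of the pole of \(\Hilb(M)\) at \(s=1\) \cite[Sec.~4.4]{BH}. The zero module has dimension \(-\infty\). We need the following classical criterion, which goes back to Auslander and Bridger~\cite{AuBr}.

\begin{lemma}
  \label{lem:syz}
  \(M\) is a \(j\)-th syzygy if and only if \(\dim\Ext_R^i(M,R)\le r-i-j\) for all \(i>0\).
\end{lemma}

\begin{proof}
  By \cite[Sec.~16E]{BV}, being a \(j\)-th syzygy is equivalent to the inequalities \(\depth M_\pp\ge\min(j,\height\pp)\) for all primes \(\pp\) of \(R\). By the Auslander--Buchsbaum formula, the inequality at \(\pp\) says that \(M_\pp\) has projective dimension at most \(\max(\height\pp-j,0)\). Equivalently, \(\Ext^i_R(M,R)_\pp=0\) for all \(i\) above this bound. So the condition is that for \(i>0\) all primes in the support of \(\Ext_R^i(M,R)\) have height at least \(i+j\).
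\end{proof}

\subsection{The \v Cech complex}

Let \(A\) be a commutative graded ring, \(M\) a graded \(A\)-module and \(y=(y_1,\dots,y_m)\) a sequence of homogeneous elements of \(A\). The \v Cech complex is
\begin{equation}
  C^p(y;M)=\bigoplus_{J\subset[m],\ |J|=p}M[y_J^{-1}],
  \qquad y_J=\prod_{k\in J}y_k .
\end{equation}
The component of the differential from \(J\) to \(J\cup k\) is \(\varepsilon(k,J)\) times the canonical map. The cohomology \(\check H^*(y;M)\) is the local cohomology of \(M\) at the ideal \((y)\). We use two of its standard properties.

First, there is an isomorphism of graded modules
\begin{equation}
  \label{eq:radical}
  \check H^p(y;M)\cong\check H^p(z;M)
  \qquad\text{if \((y)\) and \((z)\) have the same radical.}
\end{equation}
Indeed, let \(w\) be a homogeneous element of the radical of \((y)\). The kernel of the projection \(C^*(y,w;M)\to C^*(y;M)\) is a shift of \(C^*(y;M[w^{-1}])\), which is exact because \(y\) generates the unit ideal of \(A[w^{-1}]\). Hence both sides of~\eqref{eq:radical} agree with \(\check H^p(y,z;M)\).

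Second, let \(M\) be finitely generated over \(A=R\), and let \(t=(t_1,\dots,t_r)\). Graded local duality \cite[Thm.~3.6.19]{BH} gives, for all \(i\ge0\) and all degrees \(d\),
\begin{equation}
  \label{eq:duality}
  \dim_\F\Ext_R^i(M,R)^{d}=\dim_\F\check H^{r-i}(t;M)^{-d-2r}.
\end{equation}

\subsection{The Gysin sequence}

Let \(\iota\colon Y\hookrightarrow Z\) be the inclusion of a closed invariant submanifold of even codimension \(c\) into a \(T\)-manifold, with oriented normal bundle. The Thom isomorphism \(\HT^{*-c}(Y)\cong\HT^*(Z,Z\setminus Y)\) yields an exact sequence
\begin{equation}
  \label{eq:gysin}
  \cdots\longrightarrow\HT^{*-c}(Y)\stackrel{\iota_!}{\longrightarrow}\HT^*(Z)\longrightarrow\HT^*(Z\setminus Y)\longrightarrow\cdots .
\end{equation}
The push-forward \(\iota_!\) is \(\HT^*(Z)\)-linear and compatible with composition. It commutes with restriction to invariant open subsets and to invariant submanifolds transverse to~\(Y\). The class \(\iota_!(1)\) restricts on \(Y\) to the equivariant Euler class of the normal bundle.

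\section{Equivariant cohomology and faces}
\label{sec:faces}

Let \(\pi\colon X\to Q=X/T\) be the projection. We begin with what can be seen in a standard chart. The preimage \(X_k\) of a facet \(Q_k\) is a component of the fixed point set of a circle \(T_k\subset T\); it is called a characteristic submanifold. Near any point, the \(X_k\) passing through it are the distinct complex coordinate hyperplanes through that point, and the \(T_k\) are the corresponding coordinate circles.

An isomorphism \(T_k\cong S^1\) orients the normal bundle of \(X_k\). We fix one and let
\begin{equation}
  x_k\in\HT^2(X)
\end{equation}
be the push-forward of \(1\in\HT^0(X_k)\). On an orbit over the interior of \(Q_k\), the class \(x_k\) restricts to a generator of \(H^2(BT_k)\) and all other \(x_l\) restrict to zero. So these classes are linearly independent, and there are only finitely many facets \(Q_1,\dots,Q_m\).

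For \(I\subset[m]\) put
\begin{equation}
  Q_I=\bigcap_{k\in I}Q_k,\qquad
  \dot Q_I=Q_I\setminus\bigcup_{k\notin I}Q_k,
\end{equation}
with \(Q_\emptyset=Q\), and let \(X_I\) and \(\dot X_I\) be the preimages in \(X\). These spaces may be empty or disconnected. As a transverse intersection, \(X_I\) is a closed submanifold of codimension \(2|I|\) with oriented normal bundle. All points of \(\dot X_I\) have isotropy group \(T_I=\prod_{k\in I}T_k\), so \(\dot X_I\to\dot Q_I\) is a principal \(T/T_I\)-bundle. The space \(Q_I\) is a topological manifold with boundary whose interior is \(\dot Q_I\). Since the boundary has a collar~\cite{Brown}, restriction is an isomorphism
\begin{equation}
  \label{eq:collar}
  H^*(Q_I)\cong H^*(\dot Q_I).
\end{equation}

The faces of \(Q\) are the components of the \(Q_I\). Each face \(O\) arises from a unique set \(I=I(O)\), and \(\rank O=r-|I(O)|\). For \(k\in I(O)\) let \(O^k\) be the component of \(Q_{I(O)\setminus k}\) that contains \(O\). The differential of the complex~\eqref{eq:B} is
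\begin{equation}
  \label{eq:d}
  dc=\sum_{k\in I(O)\setminus I(P)}\varepsilon(k,I(O))\,(O\hookrightarrow O^k)_*(c)
  \qquad\text{for \(c\in H_*(O)\).}
\end{equation}

\begin{remark}
  \label{rem:signs}
  In \cite[Sec.~5]{Franz} the signs come from an ordering of the facets of \(P\). Any two orderings give isomorphic complexes: multiply \(H_*(O)\) by the sign of the induced permutation of the facets of \(P\) containing \(O\). An ordering compatible with that of the \(Q_k\) gives the signs \(\varepsilon(k,I(O)\setminus I(P))\). These turn into the signs in~\eqref{eq:d} upon multiplying \(H_*(O)\) by \(\prod_{k\in I(O)\setminus I(P)}\varepsilon(k,I(P))\).
\end{remark}

Write \(\iota_I\colon X_I\hookrightarrow X\) for the inclusion and \(\pi_I^*\colon H^*(Q_I)\to\HT^*(X_I)\) for the map induced by \(\pi\). For \(a\in\NN^m\) let \(u^a\) be a formal symbol of degree \(2\sum_k a_k\). We define a degree-preserving linear map
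\begin{equation}
  \Phi\colon\bigoplus_{a\in\NN^m}H^*(Q_{\supp a})\,u^a\to\HT^*(X),
  \qquad
  \Phi(\alpha u^a)=x^{a-e_I}\,(\iota_I)_!(\pi_I^*\alpha),
\end{equation}
where \(I=\supp a=\{k: a_k\ne0\}\).

\begin{proposition}
  \label{prop:face}
  The map \(\Phi\) is bijective, and for \(I=\supp a\) and \(k\in[m]\),
  \begin{equation}
    \label{eq:mult}
    x_k\,\Phi(\alpha u^a)=\Phi\bigl(\alpha|_{Q_{I\cup k}}\,u^{a+e_k}\bigr).
  \end{equation}
\end{proposition}

\begin{proof}
  For \(k\in I\), formula~\eqref{eq:mult} holds by definition. For \(k\notin I\) the submanifolds \(X_k\) and \(X_I\) are transverse, so \(x_k\) restricts on \(X_I\) to \(\kappa_!(1)\), where \(\kappa\colon X_{I\cup k}\hookrightarrow X_I\). Then \eqref{eq:mult} follows from
  \begin{equation*}
    x_k\,(\iota_I)_!(\pi_I^*\alpha)
    =(\iota_I)_!\bigl(\kappa_!(1)\,\pi_I^*\alpha\bigr)
    =(\iota_{I\cup k})_!(\kappa^*\pi_I^*\alpha).
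  \end{equation*}

  To prove bijectivity we first look at one stratum. Let \(N_I\) be the sum of the terms \(H^*(Q_I)u^a\) with \(\supp a=I\). On \(N_I\) we have \(\Phi=(\iota_I)_!\circ\psi_I\), where \(\psi_I(\alpha u^a)=\iota_I^*(x^{a-e_I})\,\pi_I^*\alpha\). Note that \(x^{a-e_I}\) runs through all monomials in the \(x_k\) with \(k\in I\). The Borel construction of \(\dot X_I\) is a fibre bundle over \(\dot Q_I\) with fibre \(ET/T_I=BT_I\). On each fibre the \(x_k\) with \(k\in I\) restrict to the weights of the standard representation of \(T_I\), which are polynomial generators of \(H^*(BT_I)\). By the Leray--Hirsch theorem and~\eqref{eq:collar}, the composition
  \begin{equation}
    \label{eq:LH}
    N_I\stackrel{\psi_I}{\longrightarrow}\HT^{*-2|I|}(X_I)\longrightarrow\HT^{*-2|I|}(\dot X_I)
  \end{equation}
  is therefore bijective.

  Now list the subsets of \([m]\) as \(I_1,I_2,\dots\) in order of weakly increasing size. The set \(U_\nu=\bigcup_{\mu\le\nu}\dot X_{I_\mu}\) is open, being the complement of \(\bigcup_{\mu>\nu}X_{I_\mu}\). We show by induction that \(\Phi\), followed by restriction, maps \(\bigoplus_{\mu\le\nu}N_{I_\mu}\) bijectively onto \(\HT^*(U_\nu)\). This is trivial for \(U_0=\emptyset\), and for \(\nu=2^m\) it is our claim.

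  Let \(I=I_\nu\). Since \(X_I\cap U_\nu=\dot X_I=U_\nu\setminus U_{\nu-1}\), we have a commutative diagram
  \begin{equation*}
    \begin{tikzcd}[column sep=small]
      0\arrow{r} & N_I\arrow{r}\arrow{d} & \bigoplus_{\mu\le\nu}N_{I_\mu}\arrow{r}\arrow{d} & \bigoplus_{\mu<\nu}N_{I_\mu}\arrow{r}\arrow{d} & 0\\
      & \HT^{*-2|I|}(\dot X_I)\arrow{r} & \HT^*(U_\nu)\arrow{r} & \HT^*(U_{\nu-1}) &
    \end{tikzcd}
  \end{equation*}
  whose bottom row is part of~\eqref{eq:gysin}. The left vertical map is the bijection~\eqref{eq:LH}, and the right one is bijective by induction. In particular \(\HT^*(U_\nu)\to\HT^*(U_{\nu-1})\) is onto in all degrees, so the bottom row is short exact. By the five lemma the middle map is bijective.
\end{proof}

Because \(\HT^*(X)\) is finite-dimensional in each degree and \(H^q(Q_I)=0\) for \(q>n\), the proposition shows that each \(H^*(Q_I)\) is finite-dimensional. Thus \(Q\) has finitely many faces, and each \(\BB^*(P)\) is finite-dimensional. Moreover, \(\HT^*(X)\) is finitely generated over the polynomial ring in \(x_1,\dots,x_m\), namely by the summands with \(a\in\{0,1\}^m\).

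\section{A decomposition of the \v Cech complex}
\label{sec:cech}

From now on \(M=\HT^*(X)\) and \(x=(x_1,\dots,x_m)\). We regard \(M\) as a module over its even part \(A\), which is a commutative \(R\)-algebra.

\begin{lemma}
  \label{lem:change}
  \(\check H^p(t;M)\cong\check H^p(x;M)\) as graded vector spaces, for all \(p\).
\end{lemma}

\begin{proof}
  The module \(M\), and hence its direct summand \(A\), is finitely generated over both \(\F[t]\) and \(\F[x]\). So the graded rings \(A/(t)\) and \(A/(x)\) are finite-dimensional, and their homogeneous elements of positive degree are nilpotent. Thus \((t)\) and \((x)\) have the same radical in \(A\), and \eqref{eq:radical} applies.
\end{proof}

Proposition~\ref{prop:face} gives \(M\) a \(\ZZ^m\)-grading in which multiplication by \(x_k\) has degree \(e_k\). Accordingly, \(C^*(x;M)\) is a direct sum of subcomplexes \(C_a^*\) indexed by \(a\in\ZZ^m\).

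\begin{lemma}
  \label{lem:cech}
  If some entry of \(a\) is positive, then \(C_a^*\) is exact. Otherwise \(C_a^{r-*}\) is the dual of the complex \(\bigoplus_P\BB^*(P)\), where \(P\) runs through the components of \(Q_{\supp a}\).
\end{lemma}

\begin{proof}
  Let \(I=\{k:a_k<0\}\) and \(K=\{k:a_k>0\}\). The part of \(M[x_J^{-1}]\) of multidegree \(a\) is the direct limit of \(M_a\to M_{a+e_J}\to M_{a+2e_J}\to\cdots\). By Proposition~\ref{prop:face} it is \(H^*(Q_{J\cup K})\) if \(J\supset I\), and zero otherwise. Hence
  \begin{equation}
    C_a^p=\bigoplus_{J\supset I,\ |J|=p}H^*(Q_{J\cup K}),
  \end{equation}
  and the component of the differential from \(J\) to \(J\cup k\) is \(\varepsilon(k,J)\) times restriction.

  Suppose that \(K\) contains an element \(k\). Then for every \(J\) not containing \(k\), the component from \(J\) to \(J\cup k\) is \(\pm\) the identity. So \(C_a^*\) is, up to a shift, the mapping cone of an isomorphism, and it is exact.

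  If \(K=\emptyset\), split each \(Q_J\) into its components. Each of them lies in exactly one component \(P\) of \(Q_I\), so that
  \begin{equation}
    C_a^{r-i}=\bigoplus_{P}\ \bigoplus_{\substack{O\le P\\ \rank O=i}}H^*(O).
  \end{equation}
  The differential is the transpose of~\eqref{eq:d}.
\end{proof}

Let \(h_P^i(s)\) be the Hilbert series of \(H^i(\BB^*(P))\), where \(H_q(O)\) is placed in degree \(-q\). It is a Laurent polynomial with non-negative coefficients.

\begin{proposition}
  \label{prop:ext}
  For every \(i\ge0\),
  \begin{equation}
    \label{eq:hilb}
    \Hilb\bigl(\Ext_R^i(M,R)\bigr)=\sum_{P}\frac{s^{-2\rank P}\,h_P^i(s)}{(1-s^2)^{\,r-\rank P}},
  \end{equation}
  the sum being over all faces of \(Q\). Consequently, with \(\max\emptyset=-\infty\),
  \begin{equation}
    \label{eq:dim}
    \dim\Ext_R^i(M,R)=\max\bigl\{\,r-\rank P : H^i(\BB^*(P))\ne0\,\bigr\}.
  \end{equation}
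\end{proposition}

\begin{proof}
  By \eqref{eq:duality} and Lemma~\ref{lem:change}, we obtain the left-hand side of~\eqref{eq:hilb} by adding up \(s^{-d-2r}\) over a homogeneous basis of \(\check H^{r-i}(x;M)\), where \(d\) denotes the degree of a basis element. An element of \(H^q(O)\) in \(C_a^*\) has degree \(d=q+2\sum_k a_k\). By Lemma~\ref{lem:cech}, a face \(P\) therefore contributes
  \begin{equation*}
    s^{-2r}\,h_P^i(s)\sum_{\substack{a\le0\\ \supp a=I(P)}}s^{-2\sum_k a_k}
    =s^{-2r}\,h_P^i(s)\Bigl(\frac{s^2}{1-s^2}\Bigr)^{r-\rank P}.
  \end{equation*}
  This gives~\eqref{eq:hilb}. If \(h_P^i\ne0\), then this term has a pole of order \(r-\rank P\) at \(s=1\) and is positive for \(0<s<1\). So no poles cancel, and \eqref{eq:dim} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:syz} and~\eqref{eq:dim}, \(M\) is a \(j\)-th syzygy if and only if \(r-\rank P\le r-i-j\) whenever \(i>0\) and \(H^i(\BB^*(P))\ne0\). This says that \(H^i(\BB^*(P))\) vanishes as soon as \(i>0\) and \(i>\rank P-j\).
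\end{proof}

\section{Relation to previous work}
\label{sec:previous}

\subsection{The original proof}

Two devices of \cite[Sec.~5]{Franz} reappear above: the cohomology of a stratum is described with the Euler classes of the characteristic submanifolds, and monomials are sorted by their support. Franz applies them to compactly supported cohomology in order to decompose the Atiyah--Bredon complex \cite[Thm.~5.4]{Franz}. For \(\F=\RR\), formula~\eqref{eq:hilb} can also be extracted from that decomposition together with the results of~\cite{AFP2}. We apply them to \(\HT^*(X)\) itself, which is why the complexes \(\BB^*(P)\) arise without any duality on \(X\) or on the faces. Counting poles then replaces the analysis of fixed point sets in \cite[Sec.~3]{Franz}. The reduction of more general actions to locally standard ones by blowing up \cite[Prop.~1.2]{Franz} is a separate statement, which we neither use nor reprove.

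\subsection{Topological face rings}

The description of \(\HT^*(X)\) in Proposition~\ref{prop:face} is not new. The domain of \(\Phi\) is the topological face ring of Yu~\cite{Yu}, who identified it with \(\HT^*(X)\) when the free part of the action is a trivial bundle, and who credits Januszkiewicz with announcing the additive formula. Xiong and Zeng~\cite{XZ} treated all locally standard open torus manifolds, using Thom classes and a Mayer--Vietoris induction over the strata. Wei~\cite{Wei} handled locally standard actions in any dimension by means of homotopy colimits. The last two papers also determine the \(R\)-module structure, which involves the circles \(T_k\) and the characteristic class of the free part. Lemma~\ref{lem:change} allows us to ignore it.

Our proof of Proposition~\ref{prop:face} is closest to that of Xiong and Zeng. Splitting the Gysin sequences of a stratification is a technique of Atiyah--Bott~\cite{AtBo} and Duflot~\cite{Duflot}. Cameron~\cite{Cameron} has used Duflot's filtration to compute local cohomology for actions of \(p\)-tori.

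\subsection{Hochster's formula}

Formula~\eqref{eq:mult} says that \(\HT^*(X)\) is a squarefree module over \(\F[x]\) in the sense of Yanagawa~\cite{Yan1}. Lemma~\ref{lem:cech} is the usual proof of Hochster's formula \cite[Sec.~5.3]{BH}, carried out for this module. For face rings of simplicial posets, the passage to the generators of lowest degree and to their \v Cech complex appears in \cite[Sec.~2]{Yan2}. For Stanley--Reisner rings, the analogue of Theorem~\ref{thm:main} is the description of Serre's conditions by the homology of links, see~\cite{Terai}.

\section{An example}
\label{sec:example}

Let \(r\ge2\), and remove two opposite fixed points from \((S^2)^r\). The orbit space \(Q\) is a cube without two opposite vertices, and all its faces are convex. For a face \(P\) of rank \(p\), the sets \(I(O)\setminus I(P)\) with \(O\le P\) form a simplicial complex \(L_P\), and \(H^i(\BB^*(P))\cong\tilde H_{p-i-1}(L_P)\) by Remark~\ref{rem:signs}. The complex \(L_P\) is the boundary of a \(p\)-dimensional cross-polytope, with one open top-dimensional simplex deleted for each vertex missing from \(P\).

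A proper face misses at most one vertex, so it contributes nothing to~\eqref{eq:hilb} for \(i>0\). The complex \(L_Q\) has the homology of \(S^{r-2}\), so \(Q\) contributes only for \(i=1\). Hence \(\Ext_R^1(\HT^*(X),R)\) is a copy of \(\F\) in degree \(-2r\), and the higher \(\Ext\) modules vanish. It follows that \(\HT^*(X)\) is a syzygy of order exactly \(r-1\), in agreement with \cite[Sec.~6.1]{AFP1} and \cite[Sec.~8.1]{Franz}.

\begin{thebibliography}{99}

\bibitem{AFP1}
C.~Allday, M.~Franz, V.~Puppe,
\emph{Equivariant cohomology, syzygies and orbit structure},
Trans. Amer. Math. Soc. \textbf{366} (2014), 6567--6589.

\bibitem{AFP2}
C.~Allday, M.~Franz, V.~Puppe,
\emph{Equivariant Poincar\'e--Alexander--Lefschetz duality and the Cohen--Macaulay property},
Algebr. Geom. Topol. \textbf{14} (2014), 1339--1375.

\bibitem{AtBo}
M.~F.~Atiyah, R.~Bott,
\emph{The Yang--Mills equations over Riemann surfaces},
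Philos. Trans. Roy. Soc. London Ser.~A \textbf{308} (1983), 523--615.

\bibitem{AuBr}
M.~Auslander, M.~Bridger,
\emph{Stable module theory},
Mem. Amer. Math. Soc. \textbf{94} (1969).

\bibitem{Brown}
M.~Brown,
\emph{Locally flat imbeddings of topological manifolds},
Ann. of Math. (2) \textbf{75} (1962), 331--341.

\bibitem{BH}
W.~Bruns, J.~Herzog,
\emph{Cohen--Macaulay rings}, revised ed.,
Cambridge Univ. Press, 1998.

\bibitem{BV}
W.~Bruns, U.~Vetter,
\emph{Determinantal rings},
Lecture Notes in Math. \textbf{1327}, Springer, 1988.

\bibitem{Cameron}
J.~C.~Cameron,
\emph{On the Duflot filtration for equivariant cohomology rings and applications to group cohomology},
arXiv:1711.05832.

\bibitem{Chaves}
S.~Chaves,
\emph{The quotient criterion for syzygies in equivariant cohomology for elementary abelian \(2\)-group actions},
arXiv:2009.08530.

\bibitem{Duflot}
J.~Duflot,
\emph{Smooth toral actions},
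Topology \textbf{22} (1983), 253--265.

\bibitem{Franz}
M.~Franz,
\emph{A quotient criterion for syzygies in equivariant cohomology},
Transform. Groups \textbf{22} (2017), 933--965; arXiv:1205.4462.

\bibitem{Terai}
N.~Terai,
\emph{Alexander duality in Stanley--Reisner rings},
in: Affine algebraic geometry, Osaka Univ. Press, 2007, 449--462.

\bibitem{Wei}
Y.~Wei,
\emph{Equivariant cohomology rings and their \(H^*(BT^n;\ZZ)\)-module structures of locally standard \(T^n\)-manifolds},
arXiv:2611.38778.

\bibitem{XZ}
Y.~Xiong, H.~Zeng,
\emph{Equivariant cohomology ring of open torus manifolds with locally standard actions},
arXiv:2305.03964.

\bibitem{Yan1}
K.~Yanagawa,
\emph{Alexander duality for Stanley--Reisner rings and squarefree \(\NN^n\)-graded modules},
J. Algebra \textbf{225} (2000), 630--645.

\bibitem{Yan2}
K.~Yanagawa,
\emph{Dualizing complex of the face ring of a simplicial poset},
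arXiv:0910.1498.

\bibitem{Yu}
L.~Yu,
\emph{A generalization of moment-angle manifolds with non-contractible orbit spaces},
arXiv:2011.10366.

\end{thebibliography}

\end{document}
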